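\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cala}{\mathcal A}
\newcommand{\call}{\mathcal L}
\newcommand{\frakm}{\mathfrak m}

\title{Free Baxter Algebras and Their Isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ring structure of the free commutative Baxter algebra on any set, for any weight and any ground ring. We then correct and complete the isomorphism theorem of Andrews, Guo, Keigher and Ono for $\lambda$-divided power Hopf algebras, and we classify all free Baxter algebras over finitely generated domains up to isomorphism of algebras.
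\end{abstract}

\section{Introduction}

Divided powers, integer-valued polynomials and quasi-symmetric functions form three of the basic Hopf algebras of algebra and topology. Each becomes a polynomial algebra over the rational numbers, so their interest as rings lies in their arithmetic. All three belong to one family, which comes from the theory of Baxter algebras.

Let $C$ be a commutative ring with identity and let $\lambda\in C$. A {\it Baxter algebra of weight $\lambda$}~\cite{Ba} is a commutative $C$-algebra with a linear operator $P$ such that
\[ P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy). \]
Following work of Rota~\cite{Ro} and Cartier~\cite{Ca}, Guo and Keigher~\cite{GK} constructed the free Baxter algebra $B_\lambda(X)$ on a set $X$. Andrews, Guo, Keigher and Ono~\cite{AGKO} made $A_\lambda=B_\lambda(\emptyset)$ into a Hopf algebra $\cala_\lambda$, the {\it $\lambda$-divided power Hopf algebra}, and asked how it depends on $\lambda$. Ebrahimi-Fard and Guo~\cite{EG} later obtained Hopf algebras from other free Baxter algebras. Structure theorems for the underlying rings were proved by Radford~\cite{Ra}, Hoffman~\cite{Ho}, Hazewinkel~\cite{Ha}, and Guo and Xie~\cite{GX}. They concern the cases in which $C$ contains $\QQ$ or the weight is zero or a unit. Here we allow every weight.

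We first describe the algebras. Let $M$ be the monoid of monomials in $X$, including $1$. Let $Q_\lambda(X)$ be the free $C$-module on the words $w=[g_1,\dots,g_n]$, where $g_i\in M$ and $n=\ell(w)\geq0$. The {\it mixable shuffle product} on $Q_\lambda(X)$ has the empty word as its identity and satisfies
\begin{equation}\label{eq:prod}
[g,w]\cdot[g',w']=[g,\,w\cdot[g',w']]+[g',\,[g,w]\cdot w']+\lambda[gg',\,w\cdot w'].
\end{equation}
Then $B_\lambda(X)=C[X]\otimes Q_\lambda(X)$, with $P(g\otimes w)=1\otimes[g,w]$; see \cite{GK,EG}. The words $a_n=[1,\dots,1]$ of length $n\geq 0$ form a basis of $A_\lambda$.

For a partition $\alpha$ with $\ell(\alpha)$ parts, let $m_\alpha$ be the monomial symmetric function, and write $m_\alpha m_\beta=\sum c_{\alpha\beta}^\gamma m_\gamma$. Let $\Lambda_\lambda$ be the $C$-algebra with basis $\{m_\alpha\}$ and product
\[ m_\alpha\cdot m_\beta=\sum_\gamma \lambda^{\ell(\alpha)+\ell(\beta)-\ell(\gamma)}c_{\alpha\beta}^\gamma\, m_\gamma . \]
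Fix a total order on $X$, and order $M$ by comparing exponents at the largest variable where they differ. Let $\call$ be the set of Lyndon words in $M$ for which the exponents occurring in the letters have greatest common divisor $1$. In Section~\ref{sec:str} we prove

\begin{theorem}\label{thm:str}
For every $C$, $\lambda$ and $X$, there is an isomorphism of $A_\lambda$-algebras
\[ B_\lambda(X)\ \cong\ C[X]\otimes A_\lambda\otimes\bigotimes_{w\in\call}\Lambda_{\lambda^{\ell(w)}} . \]
\end{theorem}

The proof uses Hazewinkel's idea~\cite{Ha} of evaluating symmetric functions on Lyndon words. We show that this evaluation is strictly compatible with the length of words, and this is what permits an arbitrary weight.

\smallskip

We next turn to the dependence on $\lambda$. Theorem~1.2 of \cite{AGKO} makes three assertions: that $(\lambda)=(\nu)$ implies $\cala_\lambda\cong\cala_\nu$, that the converse holds over $\QQ$-algebras, and that $\cala_\lambda\cong\cala_\nu$ always implies $\sqrt{(\lambda)}=\sqrt{(\nu)}$. Each of them fails in general, as Example~\ref{ex:false} shows. Section~\ref{sec:hopf} supplies the following replacement.

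For a prime $p$, let $h_p$ be the piecewise linear function on $[0,\infty)$ interpolating the values $h_p(a)=1/(p^a(p-1))$ at $a=0,1,2,\dots$, and put $h_p(\infty)=0$. For a valuation $v$, put
\[ d_v(\lambda,\mu)=\sup_{j\in\ZZ}v(\mu/\lambda-j)\quad\mbox{if } v(\lambda)=v(\mu)<\infty, \]
and $d_v(\lambda,\mu)=0$ otherwise. By a {\it finitely generated domain} we mean a domain that is finitely generated as a $\ZZ$-algebra.

\begin{theorem}\label{thm:hopf}
Let $\lambda,\nu\in C$. The Hopf algebras $\cala_\lambda$ and $\cala_\nu$ are isomorphic if and only if the formal group laws $y+z+\lambda yz$ and $y+z+\nu yz$ are isomorphic over $C$. In each case below, this happens if and only if there is a unit $u$ of $C$ such that $\mu=u\nu$ satisfies the stated condition.
\begin{enumerate}
\item $C$ is torsion-free: for all $n\geq2$,
\[ (\mu-\lambda)(\mu-2\lambda)\cdots(\mu-(n-1)\lambda)\in n!\,C. \]
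\item $C$ is an integrally closed Noetherian domain of characteristic $0$: for every height one prime containing a prime number $p$, with valuation $v$ normalized by $v(p)=1$,
\[ \min(v(\lambda),v(\mu))\geq h_p(d_v(\lambda,\mu)). \]
\item $C$ has prime characteristic, or $C$ is a finitely generated domain:
\begin{equation}\label{eq:hasse}
\lambda^{p-1}\equiv\mu^{p-1}\pmod{pC}\quad\mbox{for every prime } p.
\end{equation}
\end{enumerate}
\end{theorem}

The first assertion is an instance of Cartier duality. The duality between $\cala_\lambda$ and this formal group is familiar from the filtered circle~\cite{MRT}, and the characters of the formal group were computed by Sekiguchi and Suwa~\cite{SS}. For integer weights, the Witt vectors attached to the same formal groups were classified by Oh~\cite{Oh}. For rings outside the three cases we give no criterion simpler than the first assertion.

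Our main result, proved in Section~\ref{sec:free}, classifies all the free Baxter algebras. It shows that the ring $B_\lambda(X)$ alone, with no coproduct, filtration or operator, determines the Hopf algebra $\cala_\lambda$.

\begin{theorem}\label{thm:main}
Let $C$ be a finitely generated domain, or a discrete valuation ring of residue characteristic $p>0$. Then $B_\lambda(X)$ and $B_\nu(Y)$ are isomorphic $C$-algebras if and only if both of the following hold.
\begin{enumerate}
\item[\rm(a)] $\cala_\lambda$ and $\cala_\nu$ are isomorphic Hopf algebras.
\item[\rm(b)] Either $X$ and $Y$ have the same cardinality, or $\lambda$ is a unit and $X,Y$ are nonempty and at most countable.
\end{enumerate}
Over a finitely generated domain, {\rm(a)} holds if and only if
\begin{equation}\label{eq:rat}
r\,u\,\nu=s\,\lambda
\end{equation}
for a unit $u$ and coprime positive integers $r,s$ such that every prime factor of $rs$ divides both $\lambda^{q-1}$ and $\nu^{q-1}$ in $C$, where $q$ denotes that prime. Over a discrete valuation ring, {\rm(a)} holds if and only if $(p,\lambda^{p-1})=(p,\nu^{p-1})$.
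\end{theorem}

Thus over $\ZZ$ two weights give isomorphic algebras exactly when they have the same prime divisors. Over other number rings the answer is not a local one; see Example~\ref{ex:local}.

\section{On free Baxter algebras}\label{sec:str}

After recalling the facts we need about Lyndon words, we treat weight one over $\ZZ$, keeping track of lengths. The general case then follows by homogenizing.

\subsection{Preliminaries}

A nonempty word is a {\it Lyndon word} if it is lexicographically smaller than each of its proper nonempty suffixes. In weight zero, (\ref{eq:prod}) is the ordinary shuffle product. We use the integral form of Radford's theorem \cite{Ra}, \cite[Theorem 6.1]{Re}: the shuffle products
\begin{equation}\label{eq:rad}
\prod_{l\ {\rm Lyndon}}\frac{l^{\,r_l}}{r_l!},\qquad r_l\geq0 \mbox{ and almost all } r_l=0,
\end{equation}
have integer coefficients and form a $\ZZ$-basis of the shuffle algebra.

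For $w=[g_1,\dots,g_n]$ and $k\geq1$, put $w^{(k)}=[g_1^k,\dots,g_n^k]$. The map $g\mapsto g^k$ is strictly increasing on $M$, so $w$ is Lyndon if and only if $w^{(k)}$ is. The only Lyndon word all of whose letters are $1$ is $a_1$. Hence the Lyndon words, each listed once, are
\begin{equation}\label{eq:list}
a_1\quad\mbox{and}\quad w^{(k)}\quad(w\in\call,\ k\geq1).
\end{equation}

Let $\Lambda$ be the ring of symmetric functions over $\ZZ$. Then $\Lambda\otimes\QQ$ is a polynomial ring in the power sums $p_k$. If $\alpha$ has $r_k$ parts equal to $k$, then $p_\alpha=\prod p_k^{r_k}$ is $(\prod r_k!)\,m_\alpha$ plus a combination of the $m_\beta$ with $\ell(\beta)<\ell(\alpha)$. By induction on the length,
\begin{equation}\label{eq:mp}
m_\alpha\in\prod_k\frac{p_k^{r_k}}{r_k!}+\sum_{\ell(\beta)<\ell(\alpha)}\QQ\,p_\beta .
\end{equation}

\subsection{Weight one}

Let $Q$ denote $Q_1(X)$ for $C=\ZZ$, and let $F_n$ be the span of the words of length at most $n$. By (\ref{eq:prod}), $F_mF_n\subseteq F_{m+n}$, and the associated graded ring is the shuffle algebra.

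\begin{lemma}\label{lem:phi}
For every nonempty word $w$ there is a ring homomorphism $\phi_w:\Lambda\to Q$ with $\phi_w(p_k)=w^{(k)}$. If $\alpha$ has $r_k$ parts equal to $k$ and $n=\ell(w)\ell(\alpha)$, then $\phi_w(m_\alpha)$ lies in $F_n$, and its class in $F_n/F_{n-1}$ is the shuffle product $\prod_k (w^{(k)})^{r_k}/r_k!$.
\end{lemma}

\begin{proof}
The rule $p_k\mapsto w^{(k)}$ defines a homomorphism $\Lambda\to Q\otimes\QQ$. The second statement follows from (\ref{eq:mp}), so it remains to show that the image lies in $Q$.

For $N\geq0$ and $g\in M$, let $g(i)\in M^N$ have $g$ in position $i$ and $1$ elsewhere. Define $\rho_N:Q\to\ZZ[M^N]$ by
\[ \rho_N[g_1,\dots,g_n]=\sum_{1\leq i_1<\dots<i_n\leq N}g_1(i_1)\cdots g_n(i_n). \]
A product of two such sums splits into three parts according to the order of the two first indices. These parts match the three terms of (\ref{eq:prod}), so $\rho_N$ is a ring homomorphism. It kills the words longer than $N$ and maps the words of length $N$ bijectively onto $M^N$. If $f\in Q\otimes\QQ$ is not in $Q$, take for $N$ the least length of a word with a nonintegral coefficient in $f$. Then $\rho_N(f)$ is not integral.

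Now $\rho_N(w)=z_1+\dots+z_e$ with $z_i\in M^N$, repetitions allowed, and $\rho_N(w^{(k)})=z_1^k+\dots+z_e^k$. Therefore $\rho_N(\phi_w(f))=f(z_1,\dots,z_e)$ for every $f\in\Lambda$. This is integral for all $N$, so $\phi_w(f)\in Q$.
\end{proof}

\subsection{Arbitrary weight}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Consider the products
\begin{equation}\label{eq:basis}
a_j\prod_{w\in\call}\phi_w(m_{\alpha_w}),
\end{equation}
where almost all the partitions $\alpha_w$ are empty. Assign to such a product the degree $j+\sum\ell(w)\ell(\alpha_w)$. In the shuffle algebra $a_j=a_1^j/j!$. By Lemma~\ref{lem:phi} and (\ref{eq:list}), the leading terms of the products (\ref{eq:basis}) are exactly the elements (\ref{eq:rad}). Hence the products of degree at most $n$ form a $\ZZ$-basis of $F_n$.

Take $C=\ZZ[T]$ and $\lambda=T$. By (\ref{eq:prod}), the map $w\mapsto T^{\ell(w)}w$ identifies $Q_T(X)$ with the subring $\bigoplus_n F_nT^n$ of $Q[T]$. For $w\in\call$, the rule
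\[ m_\alpha\mapsto T^{\ell(w)\ell(\alpha)}\phi_w(m_\alpha) \]
is a $\ZZ[T]$-algebra homomorphism from $\Lambda_{T^{\ell(w)}}$ to this subring. Together with the inclusion of $A_T$, these maps give a homomorphism
\[ A_T\otimes\bigotimes_{w\in\call}\Lambda_{T^{\ell(w)}}\longrightarrow Q_T(X). \]
By the preceding paragraph it carries a $\ZZ[T]$-basis to a $\ZZ[T]$-basis. Specializing $T$ to $\lambda\in C$ and tensoring with $C[X]$ proves the theorem.
\end{proof}

We record two consequences for later use.

\begin{coro}\label{co:two}
\begin{enumerate}
\item If $\lambda$ is a unit, then $B_\lambda(X)$ is a polynomial algebra over $A_\lambda$. For nonempty $X$ the number of variables is $\max(|X|,\aleph_0)$.
\item For every prime $p$ and every word $w$, we have in $Q_\lambda(X)$
\begin{equation}\label{eq:frob}
w^p\equiv\lambda^{(p-1)\ell(w)}\,w^{(p)}\pmod p .
\end{equation}
\end{enumerate}
\end{coro}

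\begin{proof}
For a unit $c$, rescaling the basis identifies $\Lambda_c$ with $\Lambda\otimes C$, the polynomial algebra on the elementary symmetric functions. This gives the first statement. For the second, apply $\phi_w$ to the congruence $p_1^p\equiv p_p\pmod p$ in $\Lambda$, multiply by $T^{p\ell(w)}$, and specialize $T$ to $\lambda$.
\end{proof}

\section{Isomorphisms of the Hopf algebras $\cala_\lambda$}\label{sec:hopf}

Theorem~\ref{thm:hopf} is the combination of the five propositions of this section.

Put $G_\lambda(y,z)=y+z+\lambda yz$ and $a(z)=\sum a_nz^n$. Written as generating functions, the product, coproduct and counit defined in \cite{AGKO} are
\[ a(y)a(z)=a(G_\lambda(y,z)),\qquad \Delta a(z)=\frac{a(z)\otimes a(z)}{1+\lambda z},\qquad \varepsilon a(z)=1+\lambda z . \]
Note that $1+\lambda G_\lambda(y,z)=(1+\lambda y)(1+\lambda z)$. So the coefficients of
\[ b_\lambda(z)=\sum_n b_{\lambda,n}z^n=\frac{a(z)}{1+\lambda z} \]
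form a basis of $A_\lambda$ for which
\begin{equation}\label{eq:b}
b_\lambda(y)b_\lambda(z)=b_\lambda(G_\lambda(y,z)),\quad \Delta b_\lambda(z)=b_\lambda(z)\otimes b_\lambda(z),\quad \varepsilon b_\lambda(z)=1 .
\end{equation}
A {\it homomorphism} $G_\lambda\to G_\nu$ is a series $f\in zC[[z]]$ such that
\begin{equation}\label{eq:hom}
f(G_\lambda(y,z))=G_\nu(f(y),f(z)).
\end{equation}
It is an isomorphism exactly when $f'(0)$ is a unit. For example, if $u$ is a unit, then $f=uz$ is an isomorphism $G_{u\nu}\to G_\nu$.

\begin{prop}\label{pp:dual}
Over any ring $C$, we have $\cala_\lambda\cong\cala_\nu$ if and only if $G_\lambda\cong G_\nu$.
\end{prop}

\begin{proof}
For a linear map $\varphi:A_\lambda\to A_\nu$, write $\varphi(b_\lambda(z))=\sum f_n(z)b_{\nu,n}$. By (\ref{eq:b}), $\varphi$ is a coalgebra map if and only if $f_0=1$ and $f_mf_n=f_{m+n}$. It then preserves the identity if and only if $f=f_1$ has constant term zero. So the coalgebra maps preserving the identity are the maps $b_\lambda(z)\mapsto b_\nu(f(z))$ with $f\in zC[[z]]$.

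Such a map is multiplicative if and only if $b_\nu(f(G_\lambda(y,z)))=b_\nu(G_\nu(f(y),f(z)))$. Taking the coefficient of $b_{\nu,1}$ shows that this is equivalent to (\ref{eq:hom}). Composition of maps corresponds to composition of series, and bialgebra maps commute with antipodes.
\end{proof}

Let $f=\sum c_nz^n$ be a homomorphism, and put $u=c_1$ and $\mu=u\nu$. Differentiating (\ref{eq:hom}) at $y=0$ gives $(1+\lambda z)f'(z)=u(1+\nu f(z))$. Hence $(n+1)c_{n+1}=(\mu-n\lambda)c_n$ for $n\geq 1$, and
\begin{equation}\label{eq:cn}
n!\,c_n=uD_n,\qquad\mbox{where } D_n=\prod_{i=1}^{n-1}(\mu-i\lambda).
\end{equation}
For a prime $p$ we have $D_p\equiv\mu^{p-1}-\lambda^{p-1}\pmod p$. So over any ring an isomorphism implies (\ref{eq:hasse}).

\begin{prop}\label{pp:tf}
Let $C$ be torsion-free and let $u$ be a unit. There is an isomorphism $f:G_\lambda\to G_\nu$ with $f'(0)=u$ if and only if $D_n\in n!\,C$ for all $n$.
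\end{prop}

\begin{proof}
Over $C\otimes\QQ$ consider
\[ L_\lambda(z)=\sum_{n\geq1}\frac{(-\lambda)^{n-1}z^n}{n},\qquad E_\nu(z)=\sum_{n\geq1}\frac{\nu^{n-1}z^n}{n!}. \]
These are the expansions of $\lambda^{-1}\log(1+\lambda z)$ and $\nu^{-1}(e^{\nu z}-1)$, so they are isomorphisms $G_\lambda\to G_0$ and $G_0\to G_\nu$. Thus $f=E_\nu(uL_\lambda(z))$ is an isomorphism over $C\otimes\QQ$ with $f'(0)=u$. By (\ref{eq:cn}) it is the only one, and its coefficients are $uD_n/n!$.
\end{proof}

An integrally closed Noetherian domain is the intersection of its localizations at the primes of height one. The localizations containing $\QQ$ impose no condition on the $D_n$. So the second case of Theorem~\ref{thm:hopf} follows from Proposition~\ref{pp:tf} and the next result.

\begin{prop}\label{pp:dvr}
Let $C$ be a discrete valuation ring of characteristic $0$ and residue characteristic $p$, with $v(p)=1$. Put $\sigma=\min(v(\lambda),v(\mu))$ and $d=d_v(\lambda,\mu)$. Then $D_n\in n!\,C$ for all $n$ if and only if $\sigma\geq h_p(d)$.
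\end{prop}

\begin{proof}
Recall that $v(n!)=\sum_{j\geq1}\lfloor n/p^j\rfloor\leq(n-1)/(p-1)$ for $n\geq1$. If $\sigma\geq1/(p-1)$, both conditions therefore hold. If $\sigma<1/(p-1)$ and $v(\lambda)\neq v(\mu)$, both fail, because $d=0$ and $v(D_p)=(p-1)\sigma<1$.

We may thus assume that $\lambda\neq0$ and that $t=\mu/\lambda$ is a unit. Then
\begin{equation}\label{eq:binom}
\frac{D_n}{n!}=\frac{\lambda^{n-1}}{t}\binom tn .
\end{equation}
If $d=\infty$, then $t$ is a limit of integers, so $\binom tn\in C$ and both conditions hold.

Suppose $d<\infty$, and choose $i_0\in\ZZ$ with $v(t-i_0)=d$. By the maximality of $d$, we have $v(t-i)=\min(d,v(i_0-i))$ for all $i\in\ZZ$. For $j\geq1$ put $e_j=\min(1,\max(0,d-j+1))$. Then $v(t-i)$ is the sum of the $e_j$ for which $p^j$ divides $i_0-i$. Counting the $i$ with $0\leq i<n$ in each residue class gives
\begin{equation}\label{eq:val}
v(D_n/n!)\geq(n-1)\sigma-\sum_{j\geq1}(1-e_j)\lfloor n/p^j\rfloor ,
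\end{equation}
with equality when $n=p^k$ and $k\geq d$. Also $h_p(d)=\sum_{j\geq1}(1-e_j)p^{-j}$.

If all $D_n/n!$ are integral, take $n=p^k$ in (\ref{eq:val}), divide by $p^k$, and let $k\to\infty$. We obtain $\sigma\geq h_p(d)$.

For the converse it suffices to prove
\[ \sum_{j\geq1}(1-e_j)\lfloor n/p^j\rfloor\leq(n-1)h_p(d). \]
Both sides are linear in $d$ between consecutive integers, so we may take $d$ to be an integer. The left side is then $v(N!)$ with $N=\lfloor n/p^d\rfloor$. This is zero if $N=0$, and otherwise it is at most $(N-1)/(p-1)\leq(n-1)/(p^d(p-1))$.
\end{proof}

\begin{prop}\label{pp:charp}
Let $C$ have prime characteristic $p$. Then $G_\lambda\cong G_\nu$ if and only if $\lambda^{p-1}=(u\nu)^{p-1}$ for a unit $u$.
\end{prop}

\begin{proof}
Necessity was noted after (\ref{eq:cn}). For sufficiency we use the standard $p$-typical coordinate. The Artin--Hasse series $H(z)=\exp(\sum_{i\geq0}z^{p^i}/p^i)$ has coefficients in $\ZZ_{(p)}$. So $\theta(z)=(H(Tz)-1)/T$ is invertible under composition over $\ZZ_{(p)}[T]$, and
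\[ L_T(\theta(z))=\sum_{i\geq0}T^{p^i-1}z^{p^i}/p^i \]
has coefficients in $\QQ[T^{p-1}]$. This series is the logarithm of the formal group law $\theta^{-1}(G_T(\theta(y),\theta(z)))$. The coefficients of that law therefore lie in $\ZZ_{(p)}[T]\cap\QQ[T^{p-1}]=\ZZ_{(p)}[T^{p-1}]$. Specializing $T$, we see that the isomorphism class of $G_\lambda$ depends only on $\lambda^{p-1}$. Hence $G_\lambda\cong G_{u\nu}\cong G_\nu$.
\end{proof}

In a finitely generated domain, every maximal ideal has a finite residue field, and the intersection of the maximal ideals is zero. We use these two forms of the Nullstellensatz from now on.

\begin{prop}\label{pp:fg}
Over a finitely generated domain $C$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $G_\lambda\cong G_\nu$.
\item[\rm(ii)] The congruences {\rm(\ref{eq:hasse})} hold with $\mu=u\nu$ for some unit $u$.
\item[\rm(iii)] Equation {\rm(\ref{eq:rat})} holds with $u,r,s$ as in Theorem~\ref{thm:main}.
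\end{enumerate}
\end{prop}

\begin{proof}
We know that (i) implies (ii). In a domain of prime characteristic, (ii) and (iii) each say that $\lambda$ and $\nu$ are associates, which implies (i). So let $C$ have characteristic $0$.

Assume (ii). Then $\lambda$ and $\mu$ lie in the same maximal ideals. If one is zero, so is the other, and (iii) holds. Otherwise $t=\mu/\lambda$ lies in $C'=C[1/\lambda]$ and satisfies $t^p\equiv t\pmod{pC'}$ for every $p$. We claim that $t$ is rational.

By \cite[Proposition 5.23]{AM}, there is a nonzero $g\in\ZZ[t]$ such that every homomorphism $\ZZ[t]\to\overline{\FF}_p$ that does not kill $g$ extends to $C'$. Every such homomorphism therefore sends $t$ into $\FF_p$. If $t$ were transcendental, we could choose $p$ not dividing $g$ and send $t$ to an element outside $\FF_p$ that is not a root of $g$. So $t$ is algebraic. At almost every prime of the number field $\QQ(t)$, the element $t$ is integral and generates the residue field, and $g$ is a unit. Hence almost every prime number splits completely in $\QQ(t)$. But the completely split primes have density $1/[K:\QQ]$, where $K$ is the Galois closure of $\QQ(t)$; this theorem of Kronecker is a case of the Chebotarev density theorem \cite[VII.13]{Ne}. So $K=\QQ$, as claimed.

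Changing the sign of $u$ if necessary, which preserves (\ref{eq:hasse}), write $t=s/r$ with $r,s$ positive and coprime. Then $r\mu=s\lambda$. A prime $p$ dividing $rs$ divides one of $\lambda,\mu$ in $C$. By (\ref{eq:hasse}) it divides both $\lambda^{p-1}$ and $\nu^{p-1}$. This proves (iii).

Assume (iii), and put $\mu=u\nu$ and $t=s/r$. We must show that $f=E_\nu(uL_\lambda(z))$ has coefficients in $C$. It is enough to show that they lie in $C\otimes\ZZ_{(p)}$ for each $p$. If $p\nmid rs$, then $t$ is a unit of $\ZZ_{(p)}$, and the claim follows from (\ref{eq:binom}). If $p\mid rs$, then $\lambda^{n-1}$ and $\nu^{n-1}$ are divisible by $p^{\lfloor(n-1)/(p-1)\rfloor}$, and hence by the $p$-part of $n!$. So both $L_\lambda$ and $E_\nu$ have coefficients in $C\otimes\ZZ_{(p)}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hopf}.

\begin{exam}\label{ex:false}
\begin{enumerate}
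\item Over a $\QQ$-algebra all the $\cala_\lambda$ are isomorphic, by Proposition~\ref{pp:tf}. The case $C=\QQ$, $\lambda=0$, $\nu=1$ contradicts the second and third assertions of \cite[Theorem 1.2]{AGKO}. An isomorphism $\cala_\lambda\to\cala_\nu$ is given by $a_1\mapsto a_1+\lambda-\nu$. The proof of \cite[Proposition 3.2]{AGKO} leaves out the constant term.
\item Let $C=\FF_2[x,y,z]/(x(1-yz))$, $\lambda=x$ and $\nu=xy$, so that $(\lambda)=(\nu)$. Every unit of $C$ maps to $1$ in $C/(x)=\FF_2[y,z]$. In $C/(1-yz)=\FF_2[x,y^{\pm1}]$ it maps to a power of $y$, and setting $x=0$ shows that this power is $1$. So $\lambda$ and $\nu$ are not associates, and $\cala_\lambda\not\cong\cala_\nu$ by Proposition~\ref{pp:charp}. This contradicts the first assertion of that theorem, which does hold over domains.
\end{enumerate}
\end{exam}

\begin{exam}\label{ex:local}
Over $\ZZ[i]$, the Hopf algebras $\cala_2$ and $\cala_{2+2i}$ become isomorphic after localization at any prime. At $(1+i)$ this follows from Proposition~\ref{pp:dvr}, and elsewhere both weights are units. They are not isomorphic over $\ZZ[i]$, since $1+i$ is not a rational multiple of a unit.
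\end{exam}

\section{Isomorphisms between free Baxter algebras}\label{sec:free}

We first extend isomorphisms from the empty set to an arbitrary set. The maps used are those of Hoffman~\cite{Ho} and Hoffman and Ihara~\cite{HI}.

\begin{prop}\label{pp:ext}
Over any ring $C$, if $G_\lambda\cong G_\nu$, then $B_\lambda(X)\cong B_\nu(X)$ as $C$-algebras for every $X$.
\end{prop}

\begin{proof}
Let $f=\sum c_nz^n$ be an isomorphism. Define $\Psi:Q_\lambda(X)\to Q_\nu(X)$ by
\[ \Psi[g_1,\dots,g_n]=\sum_{\substack{i_1+\dots+i_k=n\\ i_1,\dots,i_k\geq1}}c_{i_1}\cdots c_{i_k}\,[g_1\cdots g_{i_1},\ \dots,\ g_{n-i_k+1}\cdots g_n]. \]
Since $\Psi(w)$ is $c_1^{\ell(w)}w$ plus shorter words, $\Psi$ is bijective.

Given words $w=[g_1,\dots,g_m]$ and $w'=[g'_1,\dots,g'_n]$, introduce noncommuting variables $s_1,\dots,s_m$ and $t_1,\dots,t_n$, subject only to $s_it_j=t_js_i$. For a power series $\xi$ in these variables, with coefficients in $C[X]$ and no constant term, put
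\[ \Gamma(\xi)=1+[\xi]+[\xi,\xi]+\cdots, \]
expanding multilinearly and multiplying the variables from left to right. This is the unique solution of $\Gamma=1+[\xi,\Gamma]$. The definition of $\Psi$ gives $\Psi\Gamma(\xi)=\Gamma(f(\xi))$.

Let $\xi$ involve only the $s_i$, and $\eta$ only the $t_j$. By (\ref{eq:prod}), in weight $\lambda$ we have
\[ \Gamma(\xi)\Gamma(\eta)=1+[\xi+\eta+\lambda\xi\eta,\ \Gamma(\xi)\Gamma(\eta)], \]
and so $\Gamma(\xi)\Gamma(\eta)=\Gamma(G_\lambda(\xi,\eta))$. The same holds in weight $\nu$. Since $\xi$ and $\eta$ commute, (\ref{eq:hom}) yields
\[ \Psi(\Gamma(\xi)\Gamma(\eta))=\Gamma(G_\nu(f(\xi),f(\eta)))=\Psi\Gamma(\xi)\cdot\Psi\Gamma(\eta). \]
Take $\xi=\sum g_is_i$ and $\eta=\sum g'_jt_j$. The coefficient of $s_1\cdots s_mt_1\cdots t_n$ gives $\Psi(w\cdot w')=\Psi(w)\cdot\Psi(w')$. Now tensor with $C[X]$.
\end{proof}

In the other direction we begin with an invariant that is available over every ring. For $X=Y=\emptyset$ it is the second case of \cite[Proposition 3.4]{AGKO}.

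\begin{lemma}\label{lem:ideal}
If $B_\lambda(X)\cong B_\nu(Y)$ as $C$-algebras, then $(p,\lambda^{p-1})=(p,\nu^{p-1})$ for every prime $p$.
\end{lemma}

\begin{proof}
By symmetry and passage to a quotient, it suffices to assume $p=\lambda^{p-1}=0$ in $C$ and to prove $\nu^{p-1}=0$. Suppose not, and let $\frakm$ be a maximal ideal containing the annihilator of $\nu^{p-1}$.

Let $f\in B_\lambda(X)$ correspond to $a_1\in B_\nu(Y)$. By (\ref{eq:frob}), $f^p=\nu^{p-1}f$. Write $f=f_0+f_1$, where $f_0\in C[X]$ and $f_1$ is a $C[X]$-combination of nonempty words. Again by (\ref{eq:frob}), $f_1^p=0$. So $f^p\in C[X]$, and $\nu^{p-1}f_1=0$. Therefore $f\equiv f_0\pmod\frakm$. The equation $f_0^p=\nu^{p-1}f_0$ forces $f_0$ to be constant modulo $\frakm$. But $a_1$ is not constant modulo $\frakm$, a contradiction.
\end{proof}

\begin{prop}\label{pp:cancel}
Let $C$ be a finitely generated domain. If there is an isomorphism of $C$-algebras $\varphi:B_\lambda(X)\to B_\nu(Y)$, then $G_\lambda\cong G_\nu$.
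\end{prop}

\begin{proof}
By Lemma~\ref{lem:ideal}, $\lambda$ and $\nu$ lie in the same maximal ideals. If one is zero then both are, so we may assume $\lambda\nu\neq0$.

For each $N\geq0$, the rule $a(z)\mapsto(1+\nu z)^N$ defines a homomorphism $e_N:A_\nu\to C$, with $e_N(a_n)=\nu^n\binom Nn$. For $f=\sum c_na_n$, binomial inversion gives
\begin{equation}\label{eq:inv}
\nu^nc_n=\sum_{N=0}^n(-1)^{n-N}\binom nN e_N(f).
\end{equation}
In particular, over any field in which $\nu\neq0$, the algebra $A_\nu$ embeds in a product of fields and is reduced.

We claim that $f=\varphi(a_1)$ lies in $A_\nu$. Let $\frakm$ be a maximal ideal not containing $\nu$, with residue field $k$ of characteristic $p$. By Corollary~\ref{co:two}, $B_\nu(Y)\otimes k$ is a polynomial algebra over the reduced ring $A_\nu\otimes k$. In this algebra $f^p=\lambda^{p-1}f$, and comparing degrees shows that the image of $f$ lies in $A_\nu\otimes k$. Let $c$ be the coefficient in $f$ of a standard basis element other than the $a_n$. We have shown that $c\nu$ lies in every maximal ideal. Hence $c=0$, which proves the claim. Likewise $\varphi^{-1}(a_1)\in A_\lambda$.

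Suppose that $C$ has characteristic $p$, and write $f=\sum c_na_n$. Since $f^p=\lambda^{p-1}f$, every $e_N(f)$ lies in $\FF_p\lambda$. By (\ref{eq:inv}), so does every $\nu^nc_n$. As $f\notin C$, some $c_n$ with $n\geq1$ is nonzero, and so $\nu$ divides $\lambda$. By symmetry $\lambda$ and $\nu$ are associates.

Suppose that $C$ has characteristic $0$, with field of fractions $K$. From $a_1a_n=(n+1)a_{n+1}+n\lambda a_n$ we see that $A_\lambda\otimes K$ is the polynomial ring $K[a_1]$, and similarly for $\nu$. By the claim, $\varphi$ restricts to an isomorphism between these two polynomial rings. So $f=ua_1+c$ with $u,c\in C$. The same holds for $\varphi^{-1}$, and hence $u$ is a unit. For any prime $p$, the congruence $f^p\equiv\lambda^{p-1}f$ now reads
\[ u^p\nu^{p-1}a_1+c^p\equiv\lambda^{p-1}(ua_1+c)\pmod p . \]
The coefficient of $a_1$ gives (\ref{eq:hasse}) with $\mu=u\nu$, and Proposition~\ref{pp:fg} applies.
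\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finitely generated domains, the description of (a) is Proposition~\ref{pp:fg}. Let $C$ be a discrete valuation ring. By Lemma~\ref{lem:ideal}, (a) implies $(p,\lambda^{p-1})=(p,\nu^{p-1})$. Conversely, suppose that these ideals agree. Then either $\lambda$ and $\nu$ are associates, or $C$ has characteristic $0$ and both weights have valuation at least $1/(p-1)$. Statement (a) is clear in the first case, and in the second it follows from Propositions~\ref{pp:tf} and~\ref{pp:dvr}.

Suppose that (a) and (b) hold. Proposition~\ref{pp:ext} gives $B_\lambda(Y)\cong B_\nu(Y)$. Also $B_\lambda(X)\cong B_\lambda(Y)$, trivially if $|X|=|Y|$, and by Corollary~\ref{co:two} otherwise.

Suppose conversely that $B_\lambda(X)\cong B_\nu(Y)$. Then (a) follows from Proposition~\ref{pp:cancel} for finitely generated domains, and from Lemma~\ref{lem:ideal} for discrete valuation rings. In both cases all maximal ideals have positive residue characteristic, so $\lambda$ and $\nu$ lie in the same maximal ideals.

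If $\lambda$ is not a unit, let $k$ be the residue field of a maximal ideal containing it. By (\ref{eq:frob}), all nonempty words are nilpotent in $B_\lambda(X)\otimes k$, so the quotient of this algebra by its nilradical is $k[X]$. Hence $k[X]\cong k[Y]$, and comparing transcendence degrees gives $|X|=|Y|$.

If $\lambda$ is a unit, let $k$ be the residue field of any maximal ideal. By (\ref{eq:frob}), every $a_n$ is algebraic over $k$. So $B_\lambda(X)\otimes k$ is algebraic over $k$ exactly when $X$ is empty. Thus $X$ is empty if and only if $Y$ is. Finally, the rank of the free $C$-module $B_\lambda(X)$ is $\max(|X|,\aleph_0)$, so $\max(|X|,\aleph_0)=\max(|Y|,\aleph_0)$. This proves (b).
\end{proof}

\end{document}
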